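\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\let\e=\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Persistence of phase turbulence]
{Persistence of phase turbulence for complex Ginzburg--Landau equations on the infinite line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex Ginzburg--Landau equation
\[
A_t=(1+i\alpha)A_{xx}-(1+i\beta)(|A|^2-1)A-\gamma(|A|^2-1)^2A
\]
just beyond the Benjamin--Feir instability, where $1+\alpha\beta=-\e^2$.
A long-standing question is whether the regime without zeros of $A$, known as phase turbulence, can last forever in an infinite system.
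Using a weighted nonlinear interpolation inequality, we prove that it does when
$\re\gamma+\alpha\im\gamma<-1-\alpha^{-2}$ and $\e$ is small.
For every $\gamma$, and in particular for the cubic equation, we exclude zeros for all times on rings of length up to $\exp(c/\e)$, whereas van Baalen's theorem allows lengths of order $\e^{-37/32}$.
At the threshold $\e=0$ we obtain nonlinear stability on the whole line against bounded perturbations.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Keywords}: complex Ginzburg--Landau equation, phase turbulence, nonlinear interpolation, minimum principle.

\vspace{6pt}
\noindent{\it 2020 Mathematics Subject Classification:} 35Q56, 35B35, 35B45, 35B36.
\end{minipage}
\end{center}

\section{Introduction}

This paper deals with the long-time behavior of a one-dimensional oscillatory medium whose uniform oscillation has just become unstable. The standard model is the complex Ginzburg--Landau equation
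\begin{equation}\label{CGL}
A_t=(1+i\alpha)A_{xx}-(1+i\beta)(|A|^2-1)A-\gamma(|A|^2-1)^2A,\qquad x\in\R,
\end{equation}
with $\alpha,\beta\in\R$ and $\gamma\in\mathbb C$. For $\gamma=0$ this is the cubic equation in a rotating frame. Every cubic--quintic equation whose reaction term has a linearly stable limit cycle can be rescaled to the form \eqref{CGL}.

The uniform state $A\equiv1$ loses stability on the Benjamin--Feir line $1+\alpha\beta=0$. If $1+\alpha\beta=-\e^2$, all Fourier modes with $0<\xi^2<2\e^2/(1+\alpha^2)$ grow. For small $\e$ the phase of $A$ formally obeys the Kuramoto--Sivashinsky equation \cite{KT}, and simulations show an irregular state in which $|A|$ stays close to $1$. This is called \emph{phase turbulence}. Further from the line, $A$ develops zeros, called \emph{defects}.

Shraiman, Pumir, van Saarloos, Hohenberg, Chat\'e and Holen \cite{SPS} raised the question whether phase turbulence survives in the limit of infinite size and infinite time. The alternative is that rare large fluctuations of the phase gradient always end up creating defects. The question has been studied numerically, mainly for the cubic equation; see \cite{EG,BZH} and the review \cite{AK}.

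The strongest rigorous result we know is due to van Baalen \cite{vB}. For $\gamma=0$ and $\alpha^2<1/2$ he showed that small even perturbations of period $L$ stay free of defects if $L$ is at most of order $\e^{-37/32}$. Other approximation theorems for phase equations, such as \cite{MS}, hold on finite time intervals. Stability against bounded perturbations is known for diffusively stable wave trains \cite{dR}, and stability at the Eckhaus boundary is known for localized perturbations of the real equation \cite{GSWZ}. For the Kuramoto--Sivashinsky equation itself there is a long line of a priori estimates, among them \cite{GO,GJO,IKX} and the recent polylogarithmic bounds of \cite{poly}. These grow with the size of the system or with time, so they do not point to an answer on the infinite line.

\medskip

We show that phase turbulence can persist in an infinite system. Set
\begin{equation}\label{Gamma}
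\Gamma:=-2\big(1+\alpha^{-2}+\re\gamma+\alpha\im\gamma\big).
\end{equation}
If $\Gamma>0$ and $\e$ is small, every datum with modulus close to $1$ and small gradient gives rise to a global solution satisfying
\[
\inf_{t\ge0,\ x\in\R}|A(t,x)|\ge\tfrac12
\]
(Theorem \ref{t:main}). No periodicity, symmetry or decay is required, and the initial phase may be unbounded. The result covers an open set of coefficients on the unstable side of the Benjamin--Feir line. The condition $\Gamma>0$ means that the band of unstable plane waves around wavenumber zero is flanked by plane waves with positive phase diffusion.

Without any condition on $\Gamma$, we exclude defects for all times if $L\le\exp(c/\e)$, and up to time $\exp(c/\e)$ on the line. For $\e=0$ this gives nonlinear stability at the threshold (Theorem \ref{t:general}).

The obstacle is that \eqref{CGL} has neither a maximum principle nor a Lyapunov functional. We overcome it with the idea that Cicalese, Spadaro and Zeppieri \cite{CSZ} used for the Coleman--Mizel energy (see also \cite{CDFL}): a gradient term of the wrong sign can be absorbed by a nonlinear potential together with the second derivative, up to boundary terms. Let $h$ be the phase relative to a plane wave of wavenumber $p$, and let $v=h_x$. We weight the energy of the perturbation by $e^{-\lambda h}$. Its dissipation then contains a functional of Coleman--Mizel type,
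\begin{equation}\label{intro-diss}
\int e^{-\lambda h}\big(c\lambda\,v^4+D(p)\,v_x^2+c\,v_{xx}^2\big)\,dx,
\end{equation}
where $D(p)$ is the phase diffusion coefficient. A weighted nonlinear interpolation inequality (Lemma \ref{l:interp}) allows the first and last terms to absorb all nonlinear errors, even when $D(p)=0$. This gives a minimum principle for $h$ with a logarithmic loss (Lemma \ref{l:min}). We remove the loss by letting $p$ vary with the scale.

Two further ideas come from elsewhere. The potential $v^4$ in \eqref{intro-diss} comes from the coercivity of the Burgers nonlinearity, which was exploited in \cite{DOW,GO}. That an instability confined to a bounded range of values can be compatible with a uniform bound was shown for the Cahn--Hilliard equation by Caffarelli and Muler \cite{CM}.

The infinite system with $\e>0$ and $\Gamma\le0$ remains open, and this includes the cubic equation. Also, our results concern the absence of defects; we do not prove that the motion is chaotic.

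\section{Notation and preliminaries}

In this section we fix our conventions and rewrite \eqref{CGL} near a plane wave.

We fix $\alpha\ne0$ and $\gamma$. Complex conjugation does not change $\Gamma$, so we assume $\alpha>0$. The parameter $\beta$ is always close to $-1/\alpha$. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $(\alpha,\gamma)$, locally uniformly. The letter $K$ denotes a positive number smaller than such a constant. \emph{The constants do not depend on $K$.}

Writing $A=e^z$ with $z=s+i\phi$, equation \eqref{CGL} becomes
\begin{equation}\label{log}
\begin{gathered}
z_t=(1+i\alpha)(z_{xx}+z_x^2)+F(s),\\
F(s):=-(1+i\beta)(e^{2s}-1)-\gamma(e^{2s}-1)^2.
\end{gathered}
\end{equation}
For a Lipschitz function $z\colon\R\to\mathbb C$ we set
\[
[z]:=\|\re z\|_{L^\infty}+\|z_x\|_{L^\infty}.
\]
We use the following standard local result.

\begin{proposition}\label{p:local}
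If $[z_0]\le c$, then \eqref{log} has a solution on $[0,2]\times\R$ with $z(0)=z_0$. It is smooth for $t>0$, and
\begin{align*}
[z(t)]+\|z(t)-z_0\|_{L^\infty}&\le C[z_0]&&\text{for }0\le t\le2,\\
\|\partial_x^jz(t)\|_{L^\infty}&\le C_j[z_0]&&\text{for }1\le t\le 2,\ j\ge1.
\end{align*}
The function $e^z$ is the unique bounded solution of \eqref{CGL} with datum $e^{z_0}$.
\end{proposition}

Indeed, the $j$-th derivative of the kernel of $e^{t(1+i\alpha)\partial_x^2}$ has $L^1$ norm $C_jt^{-j/2}$, and the kernel has first absolute moment $Ct^{1/2}$. Since $F(0)=0$, the contraction principle applies to Duhamel's formula for $z-z_0$ in $W^{1,\infty}$. Differentiating that formula gives the higher bounds.

We call a solution $z$ of \eqref{log} \emph{$K$-small up to time $T$}, where $0\le T<\infty$, if
\[
|1+\alpha\beta|\le K^2\qquad\text{and}\qquad [z(t)]\le K\quad\text{for }-1\le t\le T.
\]
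By Proposition \ref{p:local}, on $[0,T]\times\R$ we then have $|\partial_x^jz|\le C_jK$ for $j\geq1$, and $|z_t|\le CK\le1$. Until the end of Section \ref{s:phase}, $z$ is such a solution and all times lie in $[0,T]$.

\medskip

For $|p|\le K$ there is a plane wave $z_p=s_p+i(px-\omega_pt)$, where $s_p=O(p^2)$ solves $\re F(s_p)=p^2$ and $\omega_p=\alpha p^2-\im F(s_p)$. Define real numbers $\kappa,\beta_p$ by $F'(s_p)=-\kappa(1+i\beta_p)$, and set
\[
m:=1+\alpha\beta_p,\qquad n:=1-\alpha\beta_p,\qquad b:=\alpha-\beta_p,\qquad \ell:=1+\beta_p^2 .
\]
Since $e^{2s_p}=1-p^2+O(p^4)$, we have
\[
\kappa=2+O(p^2),\qquad \beta_p=\beta-2p^2(\im\gamma-\beta\re\gamma)+O(p^4).
\]
Hence $|m|\le CK^2$, while $\kappa,n,b,\ell$ lie between two positive constants. The phase diffusion coefficient is
\begin{equation}\label{D}
D(p):=m-\frac{4p^2\ell}{\kappa}=1+\alpha\beta+\Gamma p^2+O\big(|1+\alpha\beta|\,p^2+p^4\big).
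\end{equation}
We write $\mu=\mu(p):=\max\{-D(p),0\}$, so that $\mu\le CK^2$.

The difference $\zeta=z-z_p$ solves
\[
\zeta_t=(1+i\alpha)(\zeta_{xx}+2ip\zeta_x+\zeta_x^2)+F(s_p+\re\zeta)-F(s_p).
\]
We pass to a moving frame and define real functions $\sigma,h,v,y$ by
\[
\zeta(t,x+2pbt)=(1+i\beta_p)\,\sigma(t,x)+i\,h(t,x),\qquad v:=h_x,\qquad y:=\sigma_x .
\]
Applying $\im((1-i\beta_p)\,\cdot\,)$ and $\re$ to the equation for $\zeta$, we find
\begin{align}
h_t&=mv_x+\ell\alpha y_x+2p\ell y-bv^2+N_1,\label{h}\\
\sigma_t&=ny_x-\varrho+N_2,\qquad
\varrho:=\kappa\sigma+2pv+\alpha v_x+4p\beta_py+v^2.\label{sigma}
\end{align}
Here $N_i=a_ivy+a_i'y^2+g_i(\sigma)$, with bounded constants $a_i,a_i'$ and smooth functions $g_i$ such that $g_i(0)=g_i'(0)=0$.

We also set $r:=y+2pv_x/\kappa$ and
\[
P:=\big(v_{xx}^2+r^2+y_x^2+y_{xx}^2+\varrho^2\big)^{1/2},\qquad Q:=P+K|v_x|,\qquad V:=P+|v_x|.
\]
The quantities collected in $P$ will be dissipated whatever the sign of $D(p)$. We have $|v|+V\le CK$, $|y|\le CQ$ and $\sigma=-2pv/\kappa+O(v^2+V)$. Therefore
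\begin{equation}\label{N}
N_i=\nu_iv^2+O\big(|v|Q+|v|^3+V^2\big),\qquad |h_t|\le C(V+v^2),
\end{equation}
with constants $|\nu_i|\le CK^2$. In particular,
\begin{equation}\label{div}
h_t=J_x-(b-\nu_1)v^2+O\big(|v|V+|v|^3+V^2\big),\qquad |J|\le C(|v|+V),
\end{equation}
where $J=mv+\ell\alpha y+2p\ell\sigma$. Finally, differentiating \eqref{h} and \eqref{sigma} gives
\begin{equation}\label{vy}
\begin{aligned}
v_t&=\ell\alpha y_{xx}+mv_{xx}+2p\ell y_x+M_1,\\
y_t&=ny_{xx}-\kappa r-\alpha v_{xx}-4p\beta_py_x+M_2,
\end{aligned}
\qquad |M_i|\le C(|v|+V)V .
\end{equation}
It follows that $|v_t|+|y_t|\le CQ$.

\section{Dissipation}

In this section we prove the energy inequality on which the rest of the paper is based. The time is fixed throughout.

Let $0\le\lambda\le1$ and $w:=e^{-\lambda h}$. Let $\chi\ge0$ be a function of locally bounded variation such that $\chi w$ is integrable and $w|\chi'|$ is a finite measure. We write
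\[
\av f:=\int_\R f\chi w\,dx .
\]
Since $w_x=-\lambda vw$, every $f\in W^{1,\infty}(\R)$ satisfies
\begin{equation}\label{parts}
\big|\av{f_x}-\lambda\av{vf}\big|\le\int_\R|f|\,w\,d|\chi'| .
\end{equation}

\subsection{Nonlinear interpolation}
The next lemma is our counterpart of the inequalities in \cite{CSZ}. The potential is $v^4$, and the weight depends on the function itself.

\begin{lemma}[Weighted nonlinear interpolation]\label{l:interp}
Let $v=h_x\in W^{2,\infty}(\R)$ satisfy $|v|+|v_x|\le\theta\le1$, and set
\[
G_0:=\av{v^4+v_{xx}^2},\qquad B_0:=\int_\R\big(|v|^3+|vv_x|+v_x^2\big)w\,d|\chi'| .
\]
Then
\begin{gather}
\theta^{-1}\av{v^2v_x^2}+\theta^{-1/2}\av{|v_x|^3}+\av{|v|v_x^2}\le C(G_0+B_0),\label{i1}\\
\big|\av{v^2v_x}-\tfrac\lambda3\av{v^4}\big|\le B_0,\label{i2}\\
\av{v_x^2}\le\av{v^2}^{1/2}\av{v_{xx}^2}^{1/2}+\av{v^4}+2B_0 .\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
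Taking $f=v^3v_x$ in \eqref{parts}, we get
\[
3\av{v^2v_x^2}\le\av{|v|^3|v_{xx}|}+\av{v^4|v_x|}+\theta^2B_0\le C\theta(G_0+B_0).
\]
The choices $f=v|v_x|v_x$ and $f=v|v|v_x$ give
\begin{align*}
\av{|v_x|^3}&\le2\av{v^2v_x^2}^{1/2}\av{v_{xx}^2}^{1/2}+\av{v^2v_x^2}+\theta B_0,\\
2\av{|v|v_x^2}&\le\av{v^2|v_{xx}|}+\av{v^4}^{1/2}\av{v^2v_x^2}^{1/2}+B_0 .
\end{align*}
These three bounds prove \eqref{i1}. The choice $f=v^3$ gives \eqref{i2}. The choice $f=vv_x$, combined with \eqref{i2}, gives \eqref{i3}.
\end{proof}

\subsection{The weighted energy}
For a constant $\eta\in(0,1/2)$ we define
\[
\E:=\tfrac12\big(v^2+\ell y^2+v_x^2+\ell y_x^2\big)+\eta\big(\tfrac12\varrho^2-v_xy_x\big).
\]
Since $\ell\ge1$ and $|v|\le1$, the density $\E$ is comparable to $v^2+v_x^2+\sigma^2+y^2+y_x^2$. We set
\[
Z:=\av1,\quad Y:=\av\E,\quad G:=\av{P^2+v^4},\quad B:=\int_\R\big(|v|^3+|v|V+V^2\big)w\,d|\chi'| .
\]
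We have $\E^2\le C(v^4+|v_x|^3+P^2)$. Hence the Cauchy--Schwarz inequality and Lemma \ref{l:interp}, with $\theta=CK$, yield
\begin{equation}\label{CS}
Y^2\le CZ(G+B),\qquad \av{V^2}\le C\big(\av{v^2}^{1/2}\av{P^2}^{1/2}+G+B\big).
\end{equation}

\begin{proposition}[Energy inequality]\label{p:energy}
One can choose $\eta$, depending only on $\alpha$ and $\gamma$, so that for all $|p|\le K$ and $0\le\lambda\le1$
\begin{equation}\label{energy}
\int_\R\chi\,\partial_t(w\E)\,dx\le-c\av{P^2}-\big(c\lambda-CK^{1/2}\big)\av{v^4}+C\mu^2\av{v^2}+CB .
\end{equation}
\end{proposition}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(K^{1/2}G+B)$, and we write $\simeq$ for equality up to negligible quantities. We have the pointwise bounds
\begin{align*}
|v|VQ&\le C\big(|vv_x|P+KP^2+K|v|v_x^2\big),& V^3&\le C\big(|v_x|^3+KP^2\big),\\
|v|^3V&\le v^2|vv_x|+CKv^2P,& v^2V^2&\le C\big(v^2v_x^2+KP^2\big).
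\end{align*}
By \eqref{i1} and the Cauchy--Schwarz inequality, they imply
\begin{equation}\label{negl}
\av{|v|VQ+V^3+|v|^3V+v^2V^2+|v|^5}\simeq0 .
\end{equation}
Together with \eqref{parts} and \eqref{vy}, this gives two rules that we use repeatedly:
\begin{equation}\label{rules}
\av{|M_i|Q}\simeq0,\qquad\text{and}\qquad\av{f_x}\simeq0\ \text{ whenever }|f|\le CVQ .
\end{equation}

\medskip
\textit{Step 1: the term $v^2/2$.}
Apply \eqref{parts} to $f=vh_t$. By \eqref{N} the boundary term is $O(B)$, so
\[
\int_\R\chi\,\partial_t\big(\tfrac12wv^2\big)\,dx=\av{vh_{tx}-\tfrac\lambda2v^2h_t}\simeq\av{h_t\big(\tfrac\lambda2v^2-v_x\big)} .
\]
We insert \eqref{h}. By \eqref{i2},
\[
\av{v^2\big(\tfrac\lambda2v^2-v_x\big)}\simeq\tfrac\lambda6\av{v^4}.
\]
This evaluates the contribution of $-bv^2$. Together with \eqref{N} and \eqref{negl}, it also shows that the contribution of $N_1$ is negligible.

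Next we consider the products of $v^2$ with the linear terms in \eqref{h}. The quantities $m\av{v^2v_x}$ and $p\av{v^2y}$ are negligible, by \eqref{i2} and $y=r-2pv_x/\kappa$. By \eqref{parts} and \eqref{negl},
\[
\av{v^2y_x}\simeq\lambda\av{v^3y}-2\av{vv_xy}\simeq0 .
\]
We conclude that
\begin{equation}\label{e1}
\int_\R\chi\,\partial_t\big(\tfrac12wv^2\big)\,dx\simeq-\tfrac{b\lambda}6\av{v^4}-\av{mv_x^2+\ell\alpha v_xy_x+2p\ell v_xy}.
\end{equation}

\medskip
\textit{Step 2: the remaining terms.}
The other terms of $\E$ are $O(V^2)$, and $\av{|h_t|V^2}\simeq0$. For them we may therefore ignore the time derivative of $w$. By \eqref{vy} and \eqref{rules},
\begin{equation}\label{e2}
\av{\ell yy_t}\simeq\ell\av{\alpha v_xy_x-\kappa ry-ny_x^2}.
\end{equation}
The definitions of $r$ and $D(p)$ give the identity
\[
mv_x^2+2p\ell v_xy+\ell\kappa ry=D(p)v_x^2+\ell\kappa r^2 .
\]
Hence the right-hand sides of \eqref{e1} and \eqref{e2} add up to
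\begin{equation}\label{e3}
-\tfrac{b\lambda}6\av{v^4}-D(p)\av{v_x^2}-\ell\av{\kappa r^2+ny_x^2}.
\end{equation}

In the next computations $v_t$ and $y_t$ are multiplied by quantities of size $O(P)$. The terms of \eqref{vy} that carry a factor $m$ or $p$ then contribute $O(KG)$, which is negligible. Using \eqref{rules} and $r_x=y_x+O(KP)$, we obtain
\begin{equation}\label{e4}
\begin{aligned}
\av{v_xv_{xt}+\ell y_xy_{xt}}&\simeq-\av{v_{xx}v_t+\ell y_{xx}y_t}\\
&\simeq\ell\av{\kappa ry_{xx}-ny_{xx}^2}\simeq-\ell\av{\kappa y_x^2+ny_{xx}^2}
\end{aligned}
\end{equation}
and
\begin{equation}\label{e5}
\begin{aligned}
-\av{(v_xy_x)_t}&\simeq\av{v_{xx}y_t+y_{xx}v_t}\\
&\simeq\av{-\alpha v_{xx}^2+v_{xx}(ny_{xx}-\kappa r)+\ell\alpha y_{xx}^2}.
\end{aligned}
\end{equation}
For the last term of $\E$ we use
\begin{align*}
\varrho_t&=\kappa(ny_x-\varrho+N_2)+2(p+v)v_t+4p\beta_py_t+\alpha v_{xt},\\
\varrho_x&=\kappa r+\alpha v_{xx}+4p\beta_py_x+2vv_x .
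\end{align*}
By \eqref{N}, \eqref{negl} and \eqref{rules}, the quantities $\av{\varrho N_2}$, $\av{(p+v)\varrho v_t}$, $p\av{\varrho y_t}$ and $\av{vv_xv_t}$ are negligible, and $\av{\varrho v_{xt}}\simeq-\av{\varrho_xv_t}$. Thus
\begin{equation}\label{e6}
\av{\varrho\varrho_t}\simeq\av{-\kappa\varrho^2+\kappa n\varrho y_x-\ell\alpha^2(\kappa r+\alpha v_{xx})y_{xx}}.
\end{equation}

\medskip
\textit{Step 3: conclusion.}
By Young's inequality, the right-hand sides of \eqref{e5} and \eqref{e6} add up to at most
\[
-\tfrac\alpha2\av{v_{xx}^2}-\tfrac\kappa2\av{\varrho^2}+C\av{r^2+y_x^2+y_{xx}^2}.
\]
We multiply this by a small $\eta$ and add \eqref{e3} and \eqref{e4}. The result is
\[
\int_\R\chi\,\partial_t(w\E)\,dx\le-\tfrac{b\lambda}6\av{v^4}-D(p)\av{v_x^2}-c\av{P^2}+CK^{1/2}G+CB .
\]
Finally, $-D(p)\av{v_x^2}\le\mu\av{v_x^2}$. We estimate this by \eqref{i3} and Young's inequality. Since $\mu\le CK^2$ and $K$ is small, \eqref{energy} follows.
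\end{proof}

\section{Estimates on the phase}\label{s:phase}

In this section we derive from Proposition \ref{p:energy} two substitutes for the comparison principle. We then use them to control first the increments of $\phi$ and afterwards its gradient. Adding a constant to $h$ does not affect the equations above, and we do so freely.

\subsection{Comparison estimates}
The first estimate does not depend on the sign of $D(p)$.

\begin{lemma}[Upper bound along segments]\label{l:upper}
If $t_1<t_2$ and $|x_2-x_1|\le t_2-t_1$, then
\[
h(t_2,x_2)\le h(t_1,x_1)+C\frac{(x_2-x_1)^2}{t_2-t_1}+C\log(2+t_2-t_1).
\]
\end{lemma}

\begin{proof}
Let $X(t)$ be the affine function with $X(t_i)=x_i$, and let
\[
R(t):=\big(R_0^2+\min\{t-t_1,t_2-t\}\big)^{1/2},
\]
where the constant $R_0\ge1$ is chosen below. Let $\chi_0$ be the probability density proportional to $(1+\xi^2)^{-2}$. We take
\[
\lambda=0,\qquad \chi(t,x):=\frac1{R(t)}\chi_0(\xi),\qquad \xi:=\frac{x-X(t)}{R(t)} .
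\]
Since $|\dot X|\le1$ and $|\dot R|\le1/(2R)$, we have $|\chi_x|+|\chi_t|\le C\chi/R$. Set $U:=\av{v^2+V^2}$. Then $B\le CU/R$ and $\av{v^4}\le CK^2U$.

By \eqref{div}, Young's inequality and $\av{\xi^2}\le C$,
\begin{align*}
\frac d{dt}\av h&=\av{h_t+(\dot X+\dot R\xi)v}\\
&\le-\tfrac b2\av{v^2}+C\av{V^2}+C\big(R^{-1}+|\dot X|\big)U^{1/2}.
\end{align*}
Write $\av{v^2}=U-\av{V^2}$ and use the second inequality in \eqref{CS}. For $R_0$ large and $K$ small we obtain
\[
\frac d{dt}\av h\le-\tfrac b4U+C\av{P^2}+C\big(R^{-2}+\dot X^2\big).
\]
On the other hand, \eqref{energy} and the bound on $\chi_t$ give
\[
\frac d{dt}\av\E\le-c\av{P^2}+C\big(K^2+R_0^{-1}\big)U .
\]
Choose a large constant $C_1$, then $R_0$ large and $K$ small. It follows that
\[
\frac d{dt}\av{h+C_1\E}\le C\big(R^{-2}+\dot X^2\big).
\]
We integrate over $(t_1,t_2)$. At time $t_i$ the quantity $\av{h+C_1\E}$ differs from $h(t_i,x_i)$ by at most a constant, because $R(t_i)=R_0$ and $|v|\le1$. This proves the lemma.
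\end{proof}

\begin{lemma}[Approximate minimum principle]\label{l:min}
Let $\tau\ge2$, $0\le t_2-t_1\le\tau$ and $1\le x_2-x_1\le\tau$. Suppose that $h\ge0$ on the three sides $t=t_1$, $x=x_1$ and $x=x_2$ of the rectangle $[t_1,t_2]\times[x_1,x_2]$. Then, in the whole rectangle,
\[
h\ge-C\log\tau-C\mu^2\tau .
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$ and let $\chi$ be the characteristic function of $(x_1,x_2)$. Since $w\le1$ at both endpoints, all boundary terms are bounded by a constant. Moreover $v^2+V^2\le C(\E+P^2)$. Thus \eqref{div}, \eqref{parts}, \eqref{energy} and \eqref{CS} give
\[
Z'=-\av{h_t}\le C(Y+G+1),\qquad Y'\le-cG+C\mu^2Y+C,\qquad Y^2\le CZ(G+1).
\]
Let $a_0\ge1$ be a large constant and $a:=\min\{a_0+\tau,\mu^{-2}\}$, with $a=a_0+\tau$ if $\mu=0$. As $K$ is small, $a\ge a_0$. The function $\Psi:=Z+aY$ then satisfies
\[
\Psi'\le C\sqrt{Z(G+1)}-\frac{ca}2G+Ca\le\frac Ca\Psi+Ca .
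\]
We have $\Psi(t_1)\le Ca\tau$, $a\le C\tau$ and $\tau/a\le1+\mu^2\tau$. Gronwall's inequality yields
\[
Z(t)\le C\tau^2\exp(C\mu^2\tau)\qquad\text{for }t_1\le t\le t_2 .
\]
Since $|h_x|\le1$ and $x_2-x_1\ge1$, we also have $Z(t)\ge ce^{-h(t,x)}$ for every $x\in[x_1,x_2]$. The claim follows by taking logarithms.
\end{proof}

\subsection{Increments and gradient of the phase}
To measure how far the phase is from having slope at most $p$, we define
\[
S(p):=2+\sup\big\{\phi(t,x)-\phi(t,x')-p(x-x'):\ 0\le t\le T,\ x'\le x\big\}\ge2 .
\]
Suppose that, for some $p_*\ge0$,
\begin{equation}\label{initial}
|\phi(0,x)-\phi(0,x')|\le2+p_*|x-x'|\qquad\text{for all }x,x'\in\R .
\end{equation}
Since $|\phi_t|\le1$, we then have the crude bound
\begin{equation}\label{crude}
S(p)\le4+2T\qquad\text{for }p\ge p_* .
\end{equation}
The next result improves any bound on $S$, at the price of a small increase of the slope.

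\begin{proposition}[Change of slope]\label{p:slope}
Assume \eqref{initial} and let $p_*\le p'<p\le K$. Then
\[
S(p)\le C\big(\log R+\mu(p)R\big),\qquad\text{where }R:=\frac{S(p')}{p-p'} .
\]
\end{proposition}

\begin{proof}
Let $h$ be the function associated with $p$. Up to the change of frame, its spatial increments differ from those of $\phi-px$ by at most $CK\le1$. By the definition of $S(p')$,
\begin{equation}\label{wall}
h(t,x')\ge h(t,x)+(p-p')(x-x')-S(p')\ge h(t,x)\qquad\text{if }x'\le x-R .
\end{equation}
Fix a point $(t_2,x_2)$ and normalize $h(t_2,x_2)=0$. We have to show that
\[
h(t_2,x)\ge-C(\log R+\mu R)\qquad\text{for all }x\le x_2 .
\]
By \eqref{wall} it suffices to consider $x\in[x_1,x_2]$, where $x_1:=x_2-R$.

Set $\tau:=\min\{R^2,R/\mu\}$, with $\tau=R^2$ if $\mu=0$, and $t_1:=\max\{0,t_2-\tau\}$. Then $\tau\ge R\ge2$. We bound $h$ on three sides of $[t_1,t_2]\times[x_1,x_2]$.

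On the side $x=x_2$, Lemma \ref{l:upper} gives $h\ge-C\log\tau$. By \eqref{wall} the same bound holds on the side $x=x_1$. On the side $t=t_1$ there are two cases. If $t_1=t_2-\tau$, Lemma \ref{l:upper} gives $h\ge-CR^2/\tau-C\log\tau$. Otherwise $t_1=0$, and \eqref{initial} gives $h(0,x)\ge h(0,x_2)-3\ge-C\log\tau$.

Lemma \ref{l:min}, applied after adding a constant to $h$, now shows that
\[
h\ge-C\Big(\frac{R^2}\tau+\log\tau+\mu^2\tau\Big)
\]
in the rectangle. This is the desired bound, because $R^2/\tau\le1+\mu R$, $\log\tau\le2\log R$ and $\mu^2\tau\le\mu R$.
\end{proof}

We now pass from increments back to pointwise bounds.

\begin{proposition}[Gradient bound]\label{p:grad}
For every $M\ge1$ there are constants $K_M,C_M>0$ with the following property. Let $0<q\le K\le K_M$, $|1+\alpha\beta|\le q^2$ and $[z(-1)]\le q$. Suppose that
\begin{equation}\label{incr}
|\phi(t,x)-\phi(t,x')|\le q|x-x'|+M\log\frac1q\qquad\text{for }0\le t\le T,\ x,x'\in\R .
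\end{equation}
Then $[z(t)]\le C_Mq^{1/8}$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $M$. We take $p=0$, so that $\sigma=s$, $h=\phi-\beta s$ and $\mu\le q^2$. Fix a point, which we may assume to be $(t_2,0)$, and normalize $h(t_2,0)=0$. Set $t_1:=\max\{0,t_2-q^{-2}\}$. By Lemma \ref{l:upper} and \eqref{incr}, there is a constant $M'\ge1$ such that
\[
h(t,x)\ge-q|x|-M'\log\frac1q\qquad\text{on }[t_1,t_2]\times\R .
\]
We choose $\lambda:=1/(12M')$ and $\chi(x):=e^{-q|x|}$. Then
\[
Z(t)\le\bar Z:=4q^{-13/12}\qquad\text{for }t_1\le t\le t_2 .
\]
If $K_M$ is small compared with $\lambda^2$, inequality \eqref{energy} reads
\begin{equation}\label{Y1}
Y'\le-cG+Cq^4Y+CB .
\end{equation}

We estimate $B$. Using $|\chi'|=q\chi$, the inequality $q|v|V\le q^{4/3}v^2+q^{2/3}V^2$, and then \eqref{CS}, we find
\begin{align*}
B&\le C\big(q\sqrt{YG}+q^{4/3}Y+q^{2/3}\av{V^2}\big)\\
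&\le C\big(q^{4/3}Y+q^{2/3}\sqrt{YG}+q^{2/3}G+q^{2/3}B\big).
\end{align*}
For $K_M$ small the last term is absorbed on the left. Young's inequality, \eqref{Y1} and \eqref{CS} then give
\[
Y'\le-c(G+B)+Cq^{4/3}Y\le-c\,Y^2/\bar Z+Cq^{4/3}Y .
\]
Hence there is a constant $C_2$ such that $Y'\le-cY^2/\bar Z$ whenever $Y\ge C_2q^{4/3}\bar Z$.

If $t_2-t_1=q^{-2}$, this implies $Y(t_2)\le C(q^{4/3}+q^2)\bar Z$, whatever the value of $Y(t_1)$. Otherwise $t_1=0$, and the same bound holds because $Y(0)\le Cq^2\bar Z$ by Proposition \ref{p:local}. In both cases $Y(t_2)\le Cq^{1/4}$.

At time $t_2$ we have $\chi w\ge c$ on $(-1,1)$. Therefore
\[
\int_{-1}^1\big(v^2+v_x^2+\sigma^2+y^2+y_x^2\big)\,dx\le Cq^{1/4}.
\]
The Sobolev embedding gives $|v|+|\sigma|+|y|\le Cq^{1/8}$ at $(t_2,0)$, which proves the claim.
\end{proof}

\section{Persistence of phase turbulence}

We now combine Propositions \ref{p:slope} and \ref{p:grad} to prove the main result.

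\begin{theorem}\label{t:main}
Let $\alpha\ne0$ and $\gamma\in\mathbb C$ be such that the number $\Gamma$ in \eqref{Gamma} is positive. There are $\delta_0,C>0$, locally uniform in $(\alpha,\gamma)$, with the following property. If
\[
0<\delta\le\delta_0,\qquad|1+\alpha\beta|\le\delta^2,\qquad[z_0]\le\delta,
\]
then the solution of \eqref{CGL} with $A(0)=e^{z_0}$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{bound}
\sup_{x\in\R}\Big(\big||A(t,x)|-1\big|+|A_x(t,x)|\Big)\le C\delta^{1/8}\le\frac12 .
\end{equation}
In particular, $A$ never vanishes.
\end{theorem}

\begin{proof}
We shift time so that the datum is prescribed at $t=-1$. Set
\[
q:=\delta\max\big\{2,\sqrt{8/\Gamma}\big\}.
\]
For small $\delta_0$, the expansion \eqref{D} gives $D(p)\ge-\delta^2+\Gamma p^2/2\ge0$ for $q/2\le p\le q$. Thus $\mu$ vanishes on this interval.

\medskip
\textit{Part I: the increments.}
Suppose that $z$ is $K$-small up to some time $T$, with $K\ge q$. By Proposition \ref{p:local}, condition \eqref{initial} holds with $p_*=\delta$. For $j\ge0$ let
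\[
p_j:=\frac q2\big(1+2^{-j}\big),\qquad S_j:=S(p_j).
\]
Proposition \ref{p:slope}, with $p=p_j$ and $p'=p_{j+1}$, gives
\[
S_j\le C\log\frac{2^{j+2}S_{j+1}}q .
\]
Consequently
\begin{equation}\label{rec}
S_j\le\frac12S_{j+1}+C\Big(j+\log\frac1q\Big).
\end{equation}
Iterating $k$ times, we get
\begin{equation}\label{iter}
S(q)\le2^{-k}S_k+C\log\frac1q .
\end{equation}
By \eqref{crude} the sequence $(S_k)$ is bounded, so the first term disappears as $k\to\infty$. The same argument applies to the solution $z(t,-x)$. Hence \eqref{incr} holds with a constant $M$ that is independent of $K$, $T$ and $\delta$.

\medskip
\textit{Part II: continuation.}
With this $M$, fix $K\le K_M$. Take $\delta_0$ so small that $q\le K$, $C_Mq^{1/8}\le K/2$, and $[z(t)]\le C\delta\le K/2$ for $-1\le t\le1$. If $z$ is $K$-small up to time $T$, Part I and Proposition \ref{p:grad} show that
\[
[z(t)]\le C_Mq^{1/8}\le K/2\qquad\text{for }0\le t\le T .
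\]
By Proposition \ref{p:local} the solution extends to time $T+2$, and $[z(t)]$ is continuous for $t\ge0$. Hence $[z(t)]$ never reaches $K$. The solution is therefore global and $[z(t)]\le C\delta^{1/8}$ for all $t$. This gives \eqref{bound}, after a last reduction of $\delta_0$.
\end{proof}

\begin{remark}
The hypothesis $\Gamma>0$ holds, for example, for $\alpha=1$ and $\gamma=1-4i$. For $\alpha>1$ it holds for $\gamma=-2i/\alpha$, so the quintic coefficient can be arbitrarily small when $\alpha$ is large.
\end{remark}

\begin{remark}
The absence of defects is not due to relaxation to a stable plane wave. Let $1+\alpha\beta=-\e^2<0$ and consider $L$-periodic solutions with winding number zero. By \eqref{bound} the winding number is conserved, so the only accessible plane waves are the uniform states. Their unstable manifolds have dimension proportional to $\e L$ for large $L$. Theorem \ref{t:main} shows that these manifolds lie entirely in $\{|A|\ge1/2\}$, for every $L$.
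\end{remark}

\section{The cubic equation and the threshold}

In order to compare with \cite{vB}, we now drop the condition on $\Gamma$. All the plane waves at our disposal may then be unstable, but only weakly so. This still leaves room for a number of changes of slope of order $1/\e$.

\begin{theorem}\label{t:general}
Let $\alpha\ne0$ and $\gamma\in\mathbb C$. There are $\delta_0,c,C>0$ with the following property. Let $0<\delta\le\delta_0$ and $0\le\e\le\delta$. Assume that
\[
-\e^2\le1+\alpha\beta\le\delta^2,\qquad[z_0]\le\delta,
\]
and that $\phi_0=\im z_0$ satisfies
\begin{equation}\label{phi0}
|\phi_0(x)-\phi_0(x')|\le1+\e|x-x'|\qquad\text{for all }x,x'\in\R .
\end{equation}
Then the solution of \eqref{CGL} with $A(0)=e^{z_0}$ exists and satisfies \eqref{bound}
\begin{itemize}
\item[(i)] for all $t\ge0$, if $\e=0$;
\item[(ii)] for all $t\ge0$, if $\e>0$ and $A(0)$ has a period $L\le\exp(c/\e)$;
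\item[(iii)] for $0\le t\le\exp(c/\e)$, if $\e>0$, without any periodicity.
\end{itemize}
\end{theorem}

\begin{proof}
Again we prescribe the datum at $t=-1$. Set $q:=2\delta$ and suppose that $z$ is $K$-small up to time $T$, with $K\ge q$. In case (iii) we only consider $T\le\exp(c/\e)$. It is enough to prove
\begin{equation}\label{goal}
S(q)\le C\log\frac1q .
\end{equation}
Indeed, the same bound for $z(t,-x)$ then gives \eqref{incr}, and Part II of the previous proof applies on the relevant time interval.

By \eqref{phi0} and Proposition \ref{p:local}, condition \eqref{initial} holds with $p_*=\e$. Let $\Lambda\ge2$ be a constant, to be chosen below, and take $\delta_0$ so small that $\Lambda q\le1$. Define
\[
\frac1{p_j}:=\frac1q+\Lambda j,\qquad S_j:=S(p_j).
\]
Then $p_j-p_{j+1}=\Lambda p_jp_{j+1}\ge\Lambda p_j^2/2$ and $1/p_j\le(1+j)/q$. As long as $p_{j+1}\ge\e$, the expansion \eqref{D} gives $\mu(p_j)\le Cp_j^2$. Proposition \ref{p:slope} then yields
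\[
S_j\le C\log\frac{S_{j+1}}{p_j^2}+\frac C\Lambda S_{j+1},
\]
with $C$ independent of $\Lambda$. We fix $\Lambda$ so that $C/\Lambda\le1/4$. This gives \eqref{rec}, and hence \eqref{iter} for every $k$ such that $p_k\ge\e$.

If $\e=0$, every $k$ is allowed, and \eqref{goal} follows from \eqref{crude}.

If $\e>0$, we take $k:=\lfloor1/(2\Lambda\e)\rfloor$. This is allowed because $q\ge2\e$. With $c:=\log2/(2\Lambda)$ we have $2^{-k}\le2\exp(-c/\e)$, so it remains to check that $S_k\le C\exp(c/\e)$.

In case (iii) this is \eqref{crude}. In case (ii) the solution is $L$-periodic. By continuity, $\phi(t,x+L)-\phi(t,x)$ is a fixed multiple of $2\pi$. Applying \eqref{phi0} over many periods shows that its modulus is at most $\e L$. Since $|\phi_x|\le1$ and $p_k\ge\e$, it follows that $S_k\le2+L$. This completes the proof.
\end{proof}

\begin{remark}
The assumptions on the datum hold for every $\e\ge0$ if $\|A(0)-1\|_{W^{1,\infty}}\le\delta/4$. Thus the admissible perturbations do not shrink as $\e\to0$. In particular, (i) says that on the Benjamin--Feir line the modulus and the local wavenumber of the uniform oscillation are Lyapunov stable under bounded perturbations. We do not claim that the exponent $1/8$ or the length $\exp(c/\e)$ is optimal.
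\end{remark}

\end{document}
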